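\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\case}[2]{\par\medskip\noindent\underline{\emph{Case #1. #2}}\par\smallskip}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}

\begin{document}

\title{Crossing number of 3-braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a link $L$ of braid index 3, let $c(L)$ be its crossing number and $c_3(L)$ the length of a shortest 3-braid word whose closure is $L$. We show that $c(L)=c_3(L)$, except for one family of alternating pretzel links, for which $c(L)=c_3(L)-1$. This gives a closed formula for the crossing number of every link of braid index 3. In particular, every non-alternating knot of braid index 3 has even crossing number, which answers a question of Stoimenow.
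\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All links in this paper are oriented links in $S^3$. The \emph{crossing number} $c(L)$ of a link $L$ is the least number of crossings in a diagram of $L$. The \emph{braid index} of $L$ is the least number of strands of a braid whose closure is $L$. If the braid index is 3, we write $c_3(L)$ for the least length of a word in the Artin generators $\s_1^{\pm1},\s_2^{\pm1}$ whose closure is $L$. Clearly
$$c(L)\le c_3(L).$$
The right-hand side is well understood. Murasugi~\cite{Mur74} listed the conjugacy classes of 3-braids, Birman and Menasco~\cite{BM93} classified their closures, and Berger~\cite{Ber94} found shortest words for 3-braids. The left-hand side is a minimum over all diagrams, with any number of Seifert circles, and these results do not determine it.

The crossing number is known for alternating links~\cite{Kau87,Mur87,Thi87}, for adequate links and Montesinos links~\cite{LT88,Thi88}, and for closures of positive braids on the minimal number of strands~\cite{Mur91}. The last result covers closed positive 3-braids; see~\cite{DL25}. As far as we know, the problem has remained open for general closed 3-braids. In this paper we solve it.

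Let $\delta=\s_2\s_1$ and $\Delta=\s_1\s_2\s_1$, and let $e(\beta)$ be the exponent sum of a braid $\beta$. An \emph{alternating word} is a word $W$, possibly empty, in the letters $\s_1$ and $\s_2^{-1}$. We denote its length by $|W|$. By~\cite{Mur74}, every 3-braid is conjugate to a power of $\delta$, to a power of $\Delta$, or to $\Delta^{2d}W$ with $d\in\Z$ and $W$ alternating. We call a link \emph{exceptional} if it or its mirror image is the closure of
$$\s_1^x\s_2^{y+1}\s_1^z\s_2^{-1}\qquad\text{for some } x,y,z\ge1.$$
This closure is the alternating pretzel link $P(x,y,1,z)$. The same family appears in Stoimenow's classification of alternating links of braid index 3~\cite{Sto03}.

\begin{theorem}\label{thm:main}
Let $L$ be a link of braid index 3. Then
$$
c(L)=\begin{cases}
c_3(L)-1&\text{if $L$ is exceptional,}\\
c_3(L)&\text{otherwise.}
\end{cases}
$$
Moreover, if $L$ is the closure of $\beta=\Delta^{2d}W$ with $W$ alternating, then
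$$c_3(L)=\max\{\,|W|+2|d|,\ |e(\beta)|\,\}.$$
If $L$ is the closure of a power $\beta$ of $\delta$ or $\Delta$, then $c_3(L)=|e(\beta)|$.
\end{theorem}

Some examples are listed in Table~\ref{tab:ex}.

\begin{table}[ht]
$$
\begin{array}{cccc}\hline
K&\text{Braid representative}&c_3(K)&c(K)\\\hline
5_2&\Delta^2\s_1\s_2^{-3}&6&5\\
8_{19}&\delta^4&8&8\\
8_{20}&\Delta^2\s_1\s_2^{-5}&8&8\\
8_{21}&\Delta^2\s_1\s_2^{-1}\s_1\s_2^{-3}&8&8\\
10_{161}&\Delta^4\s_1\s_2^{-5}&10&10\\\hline
\end{array}
$$
\caption{Some knots of braid index 3, up to mirror image.}\label{tab:ex}
\end{table}

After examining the knot tables up to 16 crossings, Stoimenow asked whether every non-alternating knot of braid index 3 has even crossing number~\cite[Question 1]{Sto03}. A 3-braid word whose closure is a knot has even length, so Theorem~\ref{thm:main} gives an affirmative answer.

\begin{corollary}\label{cor:even}
A knot of braid index 3 has odd crossing number if and only if it is exceptional. In particular, every non-alternating knot of braid index 3 has even crossing number.
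\end{corollary}

In the main case of Theorem~\ref{thm:main} we prove more, namely that the positive and the negative crossings can be minimized separately. For a diagram $D$, let $c_+(D)$ and $c_-(D)$ be the numbers of positive and negative crossings, and let $c(D)$ be their sum.

\begin{theorem}\label{thm:signed}
Let $W$ be an alternating word with $p$ letters $\s_1$ and $q$ letters $\s_2^{-1}$, and let $L$ be the closure of $\Delta^{2d}W$. If $d\ge1$ and $q\ge 2d+2$, then every diagram $D$ of $L$ satisfies
$$c_+(D)\ge p+4d\quad\text{and}\quad c_-(D)\ge q-2d,$$
and one closed 3-braid diagram attains both bounds. In particular, all minimal crossing diagrams of $L$ have the same writhe.
\end{theorem}

We remark that the hypothesis on $q$ cannot be weakened. The knot $10_{161}$ in Table~\ref{tab:ex} has $q=2d+1$. It is Perko's knot~\cite{Per74}, which has minimal diagrams of writhe 8 and 10.

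Our method comes within one crossing of additivity for a connected sum of two of the knots in Theorem~\ref{thm:signed} (see Remark~\ref{rmk:sum}). It does not settle the following.

\medskip\noindent
\textbf{Question.}\ \ Does $c(K_1\# K_2)=c(K_1)+c(K_2)$ hold for all knots $K_1,K_2$ of braid index 3?
\medskip

We end the introduction with an outline of the proofs.

The two inequalities of Theorem~\ref{thm:signed} come from different invariants. The first follows from semi-adequacy, by a theorem of Thistlethwaite~\cite{Thi88}. (That closed 3-braids are semi-adequate is due to Stoimenow~\cite{Sto11}.) For the second we use link Floer homology. By the state model of Ozsv\'ath and Szab\'o~\cite{OS03}, a nonzero class in Maslov grading $k\ge1$ forces every diagram to have more than $k$ negative crossings. When $W=\s_2^{-q}$ with $q$ odd, one component of $L$ is the torus knot $T(2,2d-q)$, and it supplies a class in grading $q-2d-1$. This class survives the insertion of a letter $\s_1$, because the word obtained by inserting $\s_1^{-1}$ instead can always be shortened. Inductions in which a crossing change shortens a 3-braid word were used by Stoimenow~\cite{Sto03} for the skein polynomial, by Ni~\cite{Ni09} for the top Alexander grading of Floer homology, and by Lee and Lee~\cite{LL13} for the unknotting number.

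For Theorem~\ref{thm:main}, the remaining difficulty is the case $q=2d+1$. Here a diagram with fewer crossings than expected must be positive and have at most four Seifert circles. For $d\ge2$ we exclude such diagrams by examining the Floer homology in Maslov grading zero.

\section{Closed 3-braids and link Floer homology}\label{sec:prelim}

The 3-braid group is $B_3=\langle\s_1,\s_2\mid\s_1\s_2\s_1=\s_2\s_1\s_2\rangle$, and $\Delta^2=\delta^3$ is central. The letters $\s_i$ give positive crossings and are called \emph{positive}. Their inverses are called \emph{negative}. A word or a diagram is \emph{positive} if it has no negative letter or crossing. Diagrams are drawn on $S^2$.

Let $\ell(L)$ be the number of components of $L$. Let $\chi(L)$ be the largest Euler characteristic of a Seifert surface for $L$, where the surface may be disconnected but has no closed component. If a diagram $D$ of $L$ has $s(D)$ Seifert circles, then Seifert's algorithm gives $\chi(L)\ge s(D)-c(D)$. If $L$ is the closure of $\beta\in B_3$, then $\chi(L)\le 3-e(\beta)$ by Bennequin's inequality~\cite{Ben83}. Hence every diagram $D$ of the closure of $\beta$ satisfies
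\begin{equation}\label{eq:ben}
c(D)\ge e(\beta)+s(D)-3.
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $V$ be a word in $\s_1^{\pm1},\s_2^{\pm1}$ with $q$ negative letters.
\begin{enumerate}
\item[(i)] For $k\ge0$, the braid $\Delta^kV$ is represented by a word with $\max\{q-k,0\}$ negative letters.
\item[(ii)] If $q\le 3d$, then the closure $L$ of $\beta=\Delta^{2d}V$ satisfies $\chi(L)\ge 3-e(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ We have $\Delta\s_i=\s_{3-i}\Delta$ and $\Delta\s_i^{-1}=\s_i\s_{3-i}$. So each factor $\Delta$ can be moved to a negative letter, as long as there is one, and used to remove it.

(ii)\ \ We use Xu's band generators $a_1=\s_1$, $a_2=\s_2$ and $a_3=\s_2\s_1\s_2^{-1}$~\cite{Xu92}. Conjugation by $\delta$ permutes them, and $\delta a_i^{-1}=a_{i+1}$ with indices modulo 3. As in (i), $\beta=\delta^{3d}V$ is a product of band generators without inverses. The number of factors is $e(\beta)$. Hence $L$ bounds a surface made of three disks and $e(\beta)$ bands.
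\end{proof}

\begin{definition}[$B$-adequate diagram]
The \emph{$B$-state} of a diagram is the collection of circles obtained by smoothing each negative crossing according to the orientation, and each positive crossing in the other way. The diagram is \emph{$B$-adequate} if, at each crossing, the two arcs of the smoothing lie on different circles of the $B$-state.
\end{definition}

\begin{theorem}[{Thistlethwaite~\cite{Thi88}; see also~\cite[Theorem 5.13]{Lic97}}]\label{thm:thi}
If $D_0$ is a $B$-adequate diagram of $L$, then $c_+(D)\ge c_+(D_0)$ for every diagram $D$ of $L$.
\end{theorem}

\begin{definition}[link Floer homology]
Let $\F=\Z/2$. We write
$$H(L)=\bigoplus_{k,j\in\Z}H_k(L,j)\quad\text{and}\quad H_k(L)=\bigoplus_jH_k(L,j)$$
for the link Floer homology $\widehat{HFL}(L;\F)$ of~\cite{OS04,OS08}. Here $j$ is the sum of the symmetrized Alexander gradings and $k$ is the Maslov grading. We use the integer-valued Maslov grading of~\cite{OS08,OSS15}, in which the $\ell$-component unlink is supported in the gradings $0,-1,\dots,1-\ell$. We write $\F_{(k,j)}$ for a copy of $\F$ in bigrading $(k,j)$.
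\end{definition}

We collect the known properties that we need.

\begin{theorem}\label{thm:hfl}
The following hold.
\begin{enumerate}
\item[(i)] \textup{\cite[Theorem 1.2]{OS03}} Mark any edge of a diagram of a knot $K$. Then $H(K)$ is the homology of a complex generated by the Kauffman states. A state selects one corner at each crossing, and never selects a corner of the two regions adjacent to the marked edge. Each crossing has one distinguished corner, determined by the orientation. The Maslov grading of a state is minus the sum of the signs of the crossings at which it selects the distinguished corner.

\item[(ii)] \textup{\cite[Theorem 1.2 and Proposition 7.1]{OS08}} We have $H_0(L)\ne0$ for every link $L$. If $K$ is a component of $L$ and $H_k(K)\ne0$, then $H_k(L)\ne0$.

\item[(iii)] \textup{\cite{OS04,OS08}} For connected sums and split unions,
\begin{align*}
H(L_1\#L_2)&\cong H(L_1)\otimes H(L_2),\\
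H(L_1\sqcup L_2)&\cong H(L_1)\otimes H(L_2)\otimes(\F_{(0,0)}\oplus\F_{(-1,0)}).
\end{align*}

\item[(iv)] \textup{\cite{OS03}} If $L$ has a connected alternating diagram, then $k-j$ is constant on the support of $H(L)$. For odd $n\ge1$, the negative torus knot $T(2,-n)$ has $H_{n-1}\ne0$.

\item[(v)] \textup{\cite[Theorem 1.2]{OS05}} If $K$ is a positive torus knot of genus $g$, then $H_0(K)\cong\F_{(0,g)}$.

\item[(vi)] \textup{\cite{OS04,Ni06}} If $j>(\ell(L)-\chi(L))/2$, then $H_k(L,j)=0$ for all $k$.
\end{enumerate}
\end{theorem}

A \emph{skein triple} $(L_+,L_-,L_0)$ consists of three links whose diagrams agree except at one place, where they have a positive crossing, a negative crossing and the oriented smoothing, respectively.

\begin{theorem}[{\cite{OS07}, \cite[Section 9.1]{OSS15}}]\label{thm:skein}
For a skein triple $(L_+,L_-,L_0)$ there are exact sequences
$$
\cdots\to H_{k+1}(L_+,j)\to H_{k+1}(L_-,j)\to C_{k,j}\to H_k(L_+,j)\to H_k(L_-,j)\to\cdots.
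$$
If $\ell(L_0)=\ell(L_+)+1$, then $C=H(L_0)$. If $\ell(L_0)=\ell(L_+)-1$, then
$$C=H(L_0)\otimes\bigl(\F_{(0,1)}\oplus\F_{(-1,0)}^2\oplus\F_{(-2,-1)}\bigr).$$
\end{theorem}

Put $C_k=\bigoplus_jC_{k,j}$ and $\epsilon=(1+\ell(L_+)-\ell(L_0))/2\in\{0,1\}$. In both cases,
\begin{equation}\label{eq:C}
H_k(L_0,j-\epsilon)\subseteq C_{k,j},\quad\text{with equality if $H_i(L_0)=0$ for all $i>k$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:signed}}\label{sec:signed}

\begin{lemma}\label{lem:vanish}
If $D$ is a diagram of $L$, then $H_k(L)=0$ for all $k\ge\max\{c_-(D),1\}$.
\end{lemma}

\begin{proof}
Let $n=c_-(D)$. We use induction on $\ell(L)$.

Suppose that $L$ is a knot, and apply Theorem~\ref{thm:hfl}(i). If $n=0$, then every state has Maslov grading at most 0. If $n\ge1$, choose a negative crossing and mark an edge on the boundary of its distinguished corner. No state selects this corner, so every state has Maslov grading at most $n-1$.

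Suppose that $\ell(L)\ge2$. If different components never cross in $D$, then $L$ is a split union of knots with diagrams having $n_1,\dots,n_\ell$ negative crossings, where $\sum n_i=n$. By Theorem~\ref{thm:hfl}(iii), the Maslov gradings of $H(L)$ are at most $\sum\max\{n_i-1,0\}\le\max\{n-1,0\}$.

Otherwise, choose a crossing between two different components. Insert a new crossing, positive or negative, between its two outgoing edges. This gives a skein triple $(L_+,L_-,L)$ with $\ell(L_\pm)=\ell(L)-1$, and hence an exact sequence
$$H_{k+1}(L_-)\to H_k(L)\to H_k(L_+).$$
The diagrams of $L_+$ and $L_-$ have $n$ and $n+1$ negative crossings. For $k\ge\max\{n,1\}$, both outer groups vanish by the induction hypothesis.
\end{proof}

In the rest of this section $d\ge1$ is fixed. For an alternating word $W$, let $p$ and $q$ be the numbers of letters $\s_1$ and $\s_2^{-1}$, and let $L(W)$ be the closure of $\Delta^{2d}W$. This link depends only on the cyclic word $W$.

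\begin{lemma}\label{lem:adequate}
If $q\ge2d+1$, then $L(W)$ has a $B$-adequate closed 3-braid diagram $D_0$ with $c_+(D_0)=p+4d$ and $c_-(D_0)=q-2d$.
\end{lemma}

\begin{proof}
After a cyclic permutation, $W=\s_1^{p_1}\s_2^{-1}\cdots\s_1^{p_q}\s_2^{-1}$ with all $p_i\ge0$. For every $r$,
$$\Delta^2\s_2^{-1}\s_1^r\s_2^{-1}=(\s_2^{-1}\Delta)\,\s_2^r\,(\Delta\s_2^{-1})=\s_1\s_2^{r+2}\s_1.$$
Applying this $d$ times, we obtain
\begin{equation}\label{eq:word}
\Delta^{2d}W=\prod_{i=1}^d\bigl(\s_1^{p_{2i-1}+1}\s_2^{p_{2i}+2}\s_1\bigr)\cdot\prod_{i=2d+1}^q\bigl(\s_1^{p_i}\s_2^{-1}\bigr).
\end{equation}
Let $D_0$ be the closure of the word on the right. It has the stated numbers of crossings.

In the $B$-state, each negative letter is deleted and each positive letter is replaced by a cap and a cup. Deleting the negative letters from~\eqref{eq:word} leaves a cyclic word with $2d$ syllables, alternately powers of $\s_1$ and $\s_2$, and every exponent is at least 2. Between two consecutive letters of a syllable there is a circle of the $B$-state, which we call \emph{small}. It contains exactly one of the two smoothing arcs of each of these letters.

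Every positive letter has a neighbor in its syllable. So one of its arcs lies on a small circle that does not contain its other arc. Every negative letter $\s_2^{-1}$ lies between two consecutive letters of a $\s_1$-syllable. Its arc on the second strand lies on the corresponding small circle, and its arc on the third strand does not. Hence $D_0$ is $B$-adequate.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $n=q-2d\ge1$, then $H_{n-1}(L(W))\ne0$.
\end{proposition}

\begin{proof}
We distinguish the parity of $q$.

\case{1}{$q$ is odd}
We use induction on $p$. If $p=0$, then the second and third strands of $\Delta^{2d}\s_2^{-q}$ form the 2-braid with exponent $2d-q=-n$. So $T(2,-n)$ is a component of $L(W)$, and the claim follows from Theorem~\ref{thm:hfl}(ii) and (iv).

Let $p\ge1$. After a cyclic permutation, $W=\s_1W'$. Consider the skein triple in which $L_+=L(W)$, $L_0=L(W')$, and $L_-$ is the closure of $\Delta^{2d}\s_1^{-1}W'$. We claim that $L_-$ has a diagram with at most $n$ negative crossings.

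If $W'$ begins or ends with $\s_1$, then this letter cancels cyclically with $\s_1^{-1}$. Thus $L_-$ is the closure of $\Delta^{2d}V$, where $V$ has $q$ negative letters. Lemma~\ref{lem:absorb}(i) gives a diagram with $n$ negative crossings.

Otherwise $W'=\s_2^{-1}V\s_2^{-1}$, where $V$ has $q-2$ negative letters. Since $\s_2^{-1}\s_1^{-1}\s_2^{-1}=\Delta^{-1}$, the link $L_-$ is the closure of $\Delta^{2d-1}V$. Lemma~\ref{lem:absorb}(i) gives a diagram with $(q-2)-(2d-1)=n-1$ negative crossings. This proves the claim.

Now $H_n(L_-)=0$ by Lemma~\ref{lem:vanish}, so $C_{n-1}\to H_{n-1}(L_+)$ is injective. By~\eqref{eq:C} and the induction hypothesis, $C_{n-1}\ne0$. Therefore $H_{n-1}(L(W))\ne0$.

\case{2}{$q$ is even}
Let $L_0=L(W)$, and let $L_\pm$ be the closure of $\Delta^{2d}W\s_2^{\pm1}$. By Case 1, applied to $W\s_2^{-1}$, we have $H_n(L_-)\ne0$. By Lemma~\ref{lem:absorb}(i), both $L_+$ and $L_0$ have diagrams with $n$ negative crossings. So their homology vanishes in Maslov gradings $\ge n$. Hence $H_n(L_-)$ injects into $C_{n-1}$, and $C_{n-1}\cong H_{n-1}(L_0)$ by~\eqref{eq:C}.
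\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
By Lemma~\ref{lem:adequate} and Theorem~\ref{thm:thi}, $c_+(D)\ge p+4d$. Let $n=q-2d\ge2$. By Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:vanish},
$$1\le n-1<\max\{c_-(D),1\},$$
hence $c_-(D)\ge n$. The diagram $D_0$ attains both bounds, and so every minimal crossing diagram attains both as well.
\end{proof}

\begin{example}
Let $d\ge1$ and $k\ge2d+2$. The closure of $(\s_1\s_2^{-1})^k$ is the alternating Turk's head link with $2k$ crossings. After $d$ full twists are added, the crossing number is exactly $2k+2d$. Every minimal diagram has $k+4d$ positive and $k-2d$ negative crossings.
\end{example}

\begin{remark}\label{rmk:sum}
Let $K_1$ and $K_2$ be knots as in Theorem~\ref{thm:signed}, whose minimal diagrams have $n_1$ and $n_2$ negative crossings. A connected sum of $B$-adequate diagrams is $B$-adequate, so the least number of positive crossings is additive for $K_1\#K_2$. By Theorem~\ref{thm:hfl}(iii), $H_{n_1+n_2-2}(K_1\#K_2)\ne0$, so every diagram of $K_1\#K_2$ has at least $n_1+n_2-1$ negative crossings. Therefore
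$$c(K_1\#K_2)\ge c(K_1)+c(K_2)-1.$$
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:vanish}, a link with a diagram having at most one negative crossing has no homology in positive Maslov gradings. We use this fact repeatedly.

\begin{lemma}\label{lem:add}
The following hold.
\begin{enumerate}
\item[(i)] Let $D'$ be a positive diagram of $L'$, and let a diagram $D$ of $L$ be obtained from $D'$ by oriented smoothings. Then there is an injection $H_0(L)\to H_0(L')$ that raises the Alexander grading by $\bigl(c(D')+\ell(L')-c(D)-\ell(L)\bigr)/2$.
\item[(ii)] If $L$ is the closure of a positive braid word of length $c$ on $r$ strands, then $H_0(L)$ is one-dimensional and lies in Alexander grading $(c-r+\ell(L))/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ It suffices to smooth one crossing. In the corresponding skein triple, $L_+=L'$, $L_0=L$ and $H_1(L_-)=0$. So $C_{0,j}\to H_0(L',j)$ is injective, and the claim follows from~\eqref{eq:C}.

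(ii)\ \ The word is obtained by deleting letters from $(\s_1\cdots\s_{r-1})^N$, for some large $N$ prime to $r$. The latter word has length $c'=N(r-1)$, and its closure is a positive torus knot of genus $(c'-r+1)/2$. Since $H_0(L)\ne0$, the claim follows from (i) and Theorem~\ref{thm:hfl}(v).
\end{proof}

\begin{lemma}\label{lem:four}
If $L$ has a positive diagram $D$ with $s(D)\le4$, then $H_0(L)$ is supported in a single Alexander grading.
\end{lemma}

\begin{proof}
We use induction on $s(D)$. Suppose that $D$ is a split union or a connected sum of diagrams with fewer Seifert circles, representing $L_1$ and $L_2$. Then $H_0(L)\cong H_0(L_1)\otimes H_0(L_2)$ by Theorem~\ref{thm:hfl}(iii), and we are done. So assume that $D$ has no such decomposition.

Let $\Gamma$ be the simple graph whose vertices are the Seifert circles, two of them being adjacent if some crossing joins them. It is connected and bipartite, so it is a path, a star with three leaves, or a 4-cycle. Call a Seifert circle \emph{separating} if there are other Seifert circles on both of its sides. A separating circle is a cut vertex of $\Gamma$. Thus the following cases are exhaustive.

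\case{1}{No circle is separating}
The Seifert circles bound the regions of one color in a checkerboard coloring. Since all crossings are positive, $D$ is alternating, and Theorem~\ref{thm:hfl}(iv) applies.

\case{2}{$\Gamma$ is a path}
Suppose that an interior vertex $S$ is not separating. Then the two components of $\Gamma-S$ lie on the same side of $S$, and by planarity they are attached along disjoint arcs of $S$. This exhibits $D$ as a connected sum, which we have excluded. So the Seifert circles are nested, $D$ is a closed positive braid, and Lemma~\ref{lem:add}(ii) applies.

\case{3}{$\Gamma$ is a star whose center $S$ is separating}
One leaf $S_0$ lies on one side of $S$. The leaves $S_1$ and $S_2$ lie on the other side and are attached along disjoint arcs of $S$. Hence $D$ is the closure of a product $T_1T_2$ of 2-string tangles. Here $T_i$ is obtained from a positive 3-braid word $U_i$, on strands running along $S_0,S,S_i$, by closing the third strand on the right. By Lemma~\ref{lem:add}(i), we may insert positive letters into $U_1$. So we may assume that $U_1=(\s_1\s_2)^{3k}=\Delta^{2k}$ for some $k\ge1$.

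Let $T_1'$ be the tangle obtained from $\Delta^{2k}$ by closing the first strand on the left. We claim that $T_1$ and $T_1'$ are isotopic relative to their endpoints. The rotation $\rho$ by $\pi$ about a vertical axis exchanges $\s_1$ and $\s_2$ and fixes $\Delta^{2k}$, so it takes $T_1$ to $T_1'$. On the other hand,
$$\Delta^{2k}=\s_1^{2k}(\s_2\s_1^2\s_2)^k.$$
So $T_1$ consists of a double helix around the axis, together with a closed curve lying outside a solid cylinder that contains the helix. The helix is invariant under $\rho$, and the closed curve can be rotated back outside the cylinder. This proves the claim.

Therefore $L$ is the closure of $T_1'T_2$. This is the closure of the positive 4-braid $(\s_1\s_2)^{3k}U_2'$, where $U_2'$ is obtained from $U_2$ by replacing each $\s_i$ with $\s_{i+1}$. Again Lemma~\ref{lem:add}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:two}
Let $d\ge2$, and let $W$ be an alternating word with $2d+1$ letters $\s_2^{-1}$. If $L$ is the closure of $\beta=\Delta^{2d}W$, then $H_0(L)$ is nonzero in at least two Alexander gradings.
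\end{lemma}

\begin{proof}
We may assume that $W$ ends with $\s_2^{-1}$. Let $L_0=L$, and let $L_\pm$ be the closure of $\beta\s_2^{\pm1}$. Put $e=e(\beta)$, $\ell=\ell(L_\pm)$ and $j_0=(e+\ell-2)/2$.

After one cancellation, $W\s_2$ has $2d$ negative letters. By Lemma~\ref{lem:absorb}(i), $L_+$ is the closure of a positive 3-braid word, whose length is $e+1$. Hence $H_1(L_+)=0$, and $H_0(L_+,j_0)\ne0$ by Lemma~\ref{lem:add}(ii).

The word $W\s_2^{-1}$ has $2d+2\le3d$ negative letters, so $\chi(L_-)\ge4-e$ by Lemma~\ref{lem:absorb}(ii). By Theorem~\ref{thm:hfl}(vi), $H(L_-)$ vanishes in Alexander gradings $\ge j_0$. By Proposition~\ref{prop:nonzero}, $H_1(L_-,j_1)\ne0$ for some $j_1$, and necessarily $j_1<j_0$.

Theorem~\ref{thm:skein} now gives exact sequences
$$C_{0,j_0}\to H_0(L_+,j_0)\to0\qquad\text{and}\qquad 0\to H_1(L_-,j_1)\to C_{0,j_1}.$$
So $C_{0,j_0}$ and $C_{0,j_1}$ are nonzero. Since $L$ has a diagram with one negative crossing, \eqref{eq:C} gives $C_{0,j}=H_0(L,j-\epsilon)$ for all $j$.
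\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the closure of $\beta$, where $\beta$ is a power of $\delta$ or $\Delta$, or $\beta=\Delta^{2d}W$ with $W$ alternating. In the latter case, let $p$ and $q$ be as before. Let $\lambda$ be the value of $c_3(L)$ asserted in the theorem.

The automorphism $\s_i\mapsto\s_{3-i}^{-1}$ replaces $L$ with its mirror image. It inverts $\delta$ and $\Delta$, and takes alternating words to alternating words of the same length. So we may assume that $\beta$ is a nonnegative power of $\delta$ or $\Delta$, or that $d\ge0$. In the latter case $e(\beta)=p-q+6d$, so that
$$
\lambda=\begin{cases}e(\beta)&\text{if } q\le2d,\\ p+q+2d&\text{if } q\ge2d.\end{cases}
$$
In Cases 1--4 we show that a 3-braid word of length $\lambda$ gives a minimal diagram of $L$. This implies $c(L)=c_3(L)=\lambda$.

\case{1}{$\beta$ is a power of $\delta$ or $\Delta$, or $q\le2d$}
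This case is known~\cite{Mur91}, and we recall the argument. By Lemma~\ref{lem:absorb}(i), $\beta$ is represented by a positive word, of length $e(\beta)=\lambda$. By Yamada's theorem~\cite{Yam87}, the number of Seifert circles of a diagram is at least the braid index. So every diagram $D$ of $L$ has $s(D)\ge3$, and $c(D)\ge\lambda$ by~\eqref{eq:ben}.

\case{2}{$d=0$ and $q\ge1$}
If $p=0$, then the mirror image of $L$ is covered by Case 1. If $p=1$ or $q=1$, then $\beta$ can be destabilized, contrary to the hypothesis on the braid index. If $p,q\ge2$, then the closure of $W$ is a connected reduced alternating diagram, which is minimal by~\cite{Kau87,Mur87,Thi87}.

\case{3}{$d\ge1$ and $q\ge2d+2$}
This is Theorem~\ref{thm:signed}.

\case{4}{$d\ge2$ and $q=2d+1$}
The word~\eqref{eq:word} has length $\lambda=p+4d+1$. Suppose that $L$ has a diagram $D$ with $c(D)<\lambda$. By Lemma~\ref{lem:adequate} and Theorem~\ref{thm:thi}, $c_+(D)\ge p+4d$. Hence $D$ is positive and
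$$c(D)=p+4d=e(\beta)+1.$$
By~\eqref{eq:ben}, $s(D)\le4$. This contradicts Lemmas~\ref{lem:four} and~\ref{lem:two}.

\case{5}{$d=1$ and $q=3$}
The word~\eqref{eq:word} is $\s_1^x\s_2^{y+1}\s_1^z\s_2^{-1}$, where $(x,y,z)=(p_1+1,p_2+1,p_3+1)$. Its length is $\lambda=x+y+z+2$. By Lemma~\ref{lem:adequate} and Theorem~\ref{thm:thi}, $c(L)\ge\lambda-1$.

To see that equality holds, consider the signed Tait graph of the closed braid. Its vertices are the region $h$ to the left of the first strand and the regions between the second and third strands. We choose the signs so that $\s_1$ and $\s_2^{-1}$ give positive edges. Then $h$ is joined to a vertex $u$ by $x$ positive edges and to a vertex $v$ by $z$ positive edges. The rest of the graph joins $u$ to $v$, and consists of one positive edge in parallel with a path of $y+1$ negative edges. This part is a rational tangle with fraction
$$1-\frac1{y+1}=\frac1{1+1/y}.$$
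Rational tangles with the same fraction are isotopic~\cite{Con70}. So we may replace this part with $y$ parallel positive edges in series with one positive edge. The result is the alternating pretzel diagram $P(x,y,1,z)$, which has $\lambda-1$ crossings. Hence $c(L)=\lambda-1$.

The sign of the induced permutation shows that every 3-braid word with closure $L$ has length congruent to $3-\ell(L)$ modulo 2. Thus $c_3(L)\equiv\lambda\pmod2$. Since $\lambda-1\le c_3(L)\le\lambda$, we get $c_3(L)=\lambda$.

\medskip
Every link in Case 5 is exceptional. Conversely, by~\eqref{eq:word}, every exceptional link or its mirror image has a representative in Case 5. This completes the proof.
\end{proof}

\end{document}
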